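\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gr}{\operatorname{gr}}

\title{Testing quantum satisfiability with a nearly optimal sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanaro, Shao and Verdon showed that a satisfiable instance of quantum $k$-SAT can be distinguished from one that is $\epsilon$-far from satisfiable by a product state by inspecting a random set of qubits. Their sample size is a tower of factorials whose height grows like $1/\epsilon$. We show that $O(\epsilon^{-1}\log\epsilon^{-1})$ qubits suffice, which is optimal up to the logarithm. The test has one-sided error, works for every number $n$ of qubits, and extends to qudits. We also show that the marginal of any $n$-qubit state on $c$ random qubits has a product state in its support with probability $1-O(c^3/n)$; the previous bound needed $n$ to be exponential in $c$. Finally, every satisfiable instance has a product state that exactly satisfies all but $O(n^{k-1})$ constraints, and this order is optimal. All three results rest on one fact, proved with a Koszul complex: the qubits of a satisfiable instance can be assigned pure states one at a time, on demand, at an amortised cost of discarding $O(k)$ other qubits per step.
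\end{abstract}

\section{Introduction}

\paragraph{Property testing.}
A property tester reads a small random part of its input and decides whether the input has a given property or is far from having it. For satisfiability of constraints on $k$ variables each, the natural test samples $c$ variables and solves the subproblem that they induce. Alon and Shapira~\cite{AS} proved that, for fixed $k$ and a fixed finite alphabet, $c=O(\epsilon^{-2})$ is enough to detect that $\epsilon n^k$ constraints must be violated. Sohler~\cite{Sohler} made the dependence on $1/\epsilon$ almost linear. Later work improved the dependence on $k$ and on the size of the alphabet~\cite{BS,BCCFM}.

\paragraph{Testing quantum satisfiability.}
Quantum $k$-SAT~\cite{Bravyi} asks whether a family of $k$-local projectors on $n$ qubits annihilates a common state. It is QMA$_1$-complete for $k\ge3$~\cite{GN}. The classical testing theorems do not apply to it, because a qubit has a continuum of states and because every solution may be entangled.

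Montanaro, Shao and Verdon~\cite{MSV} overcame both difficulties. They proved that a satisfiable instance is, with probability greater than $p$, satisfiable by a product state on a random set of $c$ qubits, provided that $n$ exceeds a threshold of at least $c^82^{3c+20}/(1-\sqrt p)^5$. They also proved that, for large $n$, an instance which is $\epsilon$-far from satisfiable by a product state usually has no product solution on a random set of $c(k,\epsilon)$ qubits. Their $c(k,\epsilon)$ is a tower of factorials of height linear in $1/\epsilon$. They asked whether it can be made much smaller, and suggested that removing the exponential in the first theorem would need a new method. To our knowledge neither bound has since been improved.

We replace the tower by $O(\epsilon^{-1}\log\epsilon^{-1})$ and the exponential threshold by $O(c^3/(1-p))$.

\paragraph{Comments on the results.}
Our soundness theorem has a stronger conclusion than the one in~\cite{MSV}: the sampled subproblem has no solution at all, entangled or not. The test can therefore check ordinary satisfiability of the sample. This is linear algebra, and it never rejects a satisfiable instance.

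As in~\cite{MSV}, constraints are required to hold exactly, and no promise on the ground energy is made. Product-state approximations such as those of Brand\~ao and Harrow~\cite{BH} do not give statements of this kind, since a state of low energy may violate every constraint slightly.

\paragraph{Connection with the quantum PCP conjecture.}
A family of satisfiable instances has the combinatorial NLTS property if every state that violates only a sufficiently small constant fraction of the constraints requires circuits of unbounded depth. Anshu and Breuckmann~\cite{AB} constructed such families with $\Theta(n)$ constraints. The dense case is raised in~\cite{MSV}, whose two theorems together give a product state violating $o(n^k)$ constraints, with an extremely slow rate. Theorem~\ref{thm:global} below gives the sharp rate. It rules out combinatorial NLTS whenever the number $m$ of nonzero constraints is $\omega(n^{k-1})$. Similarly, Corollary~\ref{cor:test} distinguishes satisfiable instances from those in which every state violates a constant fraction of the $m$ constraints, using $\exp(O((n^k/m)\log n))$ arithmetic operations. This is subexponential once $m=\omega(n^{k-1}\log n)$.

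\subsection{Results}

Fix integers $k,d\ge2$. We work with $n\ge k$ \emph{sites} of dimension $d$, so $d=2$ is the case of qubits. We write $[n]=\{1,\dots,n\}$, and $\binom{U}{j}$ for the set of $j$-element subsets of $U$. States are nonzero vectors. The following definitions are those of~\cite{MSV}, extended to qudits.

\begin{definition}[Quantum $k$-SAT]
An \emph{instance} consists of a projector $\Pi_s$ on $(\C^d)^{\otimes s}$ for each $s\in\binom{[n]}k$. A state $\psi\in(\C^d)^{\otimes n}$ \emph{satisfies} the constraint $s$ if $(\Pi_s\otimes I)\psi=0$, and \emph{violates} it otherwise. The instance is \emph{satisfiable} if some state satisfies every constraint.
\end{definition}

\begin{definition}[Distance]
An instance is \emph{$\epsilon$-far from satisfiable by a product state} if every product state violates at least $\epsilon n^k$ constraints. This is possible only if $\epsilon\le1/k!$.
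\end{definition}

\begin{definition}[Local satisfiability]
An instance is \emph{locally satisfiable at} $C\subseteq[n]$ if some state of the sites in $C$ satisfies all constraints $s\subseteq C$. It is \emph{locally satisfiable by a product state at} $C$ if this state can be taken to be a product.
\end{definition}

Local satisfiability at $C$ implies local satisfiability at each subset of $C$, as one sees by taking a vector in the support of a marginal. Throughout the paper we use the constants
\[
\lambda=1+(d+1)(k-1),\qquad \kappa=(d-1)\lambda,\qquad W=(d+1)^{k-1}.
\]
They satisfy $\kappa+1\le kd^2$. For qubits, $\kappa=3k-2$.

\begin{theorem}\label{thm:localsat}
Let $2\le c\le n$, and let $C\in\binom{[n]}c$ be uniformly random. A satisfiable instance is locally satisfiable by a product state at $C$ with probability at least
\[
1-\frac{\kappa}{n-c+1}\binom c2 .
\]
Consequently, for every state $\psi\in(\C^d)^{\otimes n}$, the support of the marginal of $\psi$ on $C$ contains a product state with probability at least $1-d^2c^3/(2(n-c+1))$.
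\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{thm:localunsat}
Let $0<\epsilon\le 1/k!$, put
\[
\Lambda=\frac{54\,kd^2W}{(k-1)!\,\epsilon},
\]
and let $c$ be an integer with $2\Lambda\ln\Lambda\le c\le n$. Suppose that an instance is $\epsilon$-far from satisfiable by a product state. Then, with probability at least $1-4/c$, it is not locally satisfiable at a uniformly random $C\in\binom{[n]}c$.
\end{theorem}

For qubits we have $\Lambda\le3888/\epsilon$ for every $k$, because $k3^{k-1}/(k-1)!\le18$. So the sample size is $O(\epsilon^{-1}\log\epsilon^{-1})$ with an absolute constant. When the sample is the whole instance, the logarithm can be removed.

\begin{theorem}\label{thm:global}
Every satisfiable instance has a product state that violates at most $(\kappa+1)(W+1)\binom n{k-1}$ constraints.
\end{theorem}

The case $k=d=2$ of Theorem~\ref{thm:global} also follows from the theorem of Chen et al.~\cite{Chen} that a satisfiable instance then has a solution which is a product of one- and two-qubit states.

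\begin{remark}[Lower bounds]
Fix $k$ and $d$.

Let $\epsilon$ be small and $n$ large, and choose a random set $B$ of $b=\lceil2(k-1)!\,\epsilon n\rceil$ sites. Put $\Pi_s=I$ if $s$ meets $B$, and $\Pi_s=0$ otherwise. Every state violates at least $b\binom{n-b}{k-1}\ge\epsilon n^k$ constraints. A test that examines $c$ sites misses $B$ with probability at least $1-cb/n$, and then sees only zero projectors. Hence every test needs $c=\Omega(1/\epsilon)$.

Next, let $n$ be even and group the sites into pairs. Let constraint $s$ require that each pair contained in $s$ be in the state $|01\rangle-|10\rangle$. This instance is satisfiable, but a product state violates each of the $\Theta(n^{k-1})$ constraints that contain a pair. Moreover, for $k\le c\le\sqrt n$, a random $c$-set contains a pair with probability $\Theta(c^2/n)$. So Theorem~\ref{thm:global} and the first assertion of Theorem~\ref{thm:localsat} are sharp up to factors depending on $k$ and $d$.

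We do not know whether the logarithm in Theorem~\ref{thm:localunsat} is necessary, or whether $c^3$ can be replaced by $c^2$ in the second assertion of Theorem~\ref{thm:localsat}.
\end{remark}

\begin{corollary}\label{cor:test}
Let $c=\lceil2\Lambda\ln\Lambda\rceil$. There is a test, valid for every $n$, that reads the constraints on at most $c$ random sites and performs $d^{O(c)}$ arithmetic operations on their entries. It always accepts a satisfiable instance. It rejects, with probability greater than $3/4$, every unsatisfiable instance that is $\epsilon$-far from satisfiable by a product state.
\end{corollary}

\begin{proof}
Choose a uniformly random set $C$ of $\min(c,n)$ sites. Use Gaussian elimination to decide whether $\sum_{s\subseteq C}\Pi_s$ is singular on $(\C^d)^{\otimes C}$, and accept if it is. The projectors are positive semidefinite, so the test accepts exactly when the instance is locally satisfiable at $C$. If $n<c$, it decides satisfiability exactly. Otherwise Theorem~\ref{thm:localunsat} applies.
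\end{proof}

\section{Proof of Theorem~\ref{thm:localsat}}

The argument of~\cite{MSV} fixes one qubit to a pure state while retaining a solution on half of the others. Repeating this step causes the exponential loss. We retain something weaker than a solution, namely a nonzero homology class of low degree. Fixing a site will raise this degree by at most $d-1$, and the only obstruction to fixing a site will be one that lets us lower the degree by discarding a few sites.

The passage from pointwise exactness to graded homology used below is a standard device in elimination theory and in regularity bounds~\cite{GKZ,GLP}. Tracking the first nonzero homology of a complex of matchings is in the spirit of~\cite{AH,Meshulam}.

Give each site $x$ a block of variables $z_x=(z_{x,1},\dots,z_{x,d})$. For a set $A$ of sites, let $R_A$ be the space of polynomials in the blocks $z_x$, $x\in A$, that are homogeneous of degree one in each block. This is the dual of $(\C^d)^{\otimes A}$, and $R_\emptyset=\C$.

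\begin{definition}
A \emph{system} $E$ on a set $U$ of sites is a finite ordered list of forms $f_e\in R_{s_e}$, each with a specified \emph{scope} $s_e\subseteq U$ of size at most $k$. Empty scopes, zero forms and repetitions are allowed. There are two operations on systems.
\begin{itemize}
\item \emph{Pinning} a site $x$ to $v\in\C^d\setminus\{0\}$ gives the system $E|_{x=v}$ on $U\setminus\{x\}$. It is obtained by substituting $z_x=v$ in every form and removing $x$ from every scope.
\item \emph{Deleting} $D\subseteq U$ gives the system $E-D$ on $U\setminus D$. It consists of the forms whose scopes are disjoint from $D$.
\end{itemize}
\end{definition}

An instance determines a system on any $U\subseteq[n]$: for each constraint $s\subseteq U$, list the rows of $\Pi_s$, regarded as elements of $R_s$. A product state satisfies $s$ exactly when all these forms vanish on it.

\begin{definition}
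For a set $J$ of indices put $s_J=\bigcup_{e\in J}s_e$. Call $J$ a \emph{matching} if its scopes are pairwise disjoint. Define a chain complex $K(E)$ by
\[
K_i(E)=\bigoplus_{\substack{J\text{ a matching}\\|J|=i}}R_{U\setminus s_J}\,[J],
\]
where $[J]$ is a formal symbol and, for $J=\{e_1<\dots<e_i\}$,
\begin{equation}\label{eq:diff}
\partial(g[J])=\sum_{l=1}^i(-1)^{l-1}f_{e_l}\,g\,[J\setminus\{e_l\}].
\end{equation}
The \emph{grade} $\gr(E)$ is the least $i$ with $H_i(K(E))\ne0$, or $\infty$ if there is no such $i$.
\end{definition}

The complex $K(E)$ is the multilinear part of the Koszul complex of the forms $f_e$. Reordering the list changes it only by an isomorphism.

\begin{lemma}\label{lem:grade}
If an instance is locally satisfiable at $U$, then its system on $U$ has grade $0$. A system that contains a nonzero form with empty scope has grade $\infty$.
\end{lemma}

\begin{proof}
A satisfying state is a nonzero linear functional on $K_0=R_U$ that annihilates each $f_eR_{U\setminus s_e}$. It therefore annihilates $\partial K_1$, so $H_0\ne0$.

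If $s_e=\emptyset$, then adjoining $e$ to a matching gives a matching. Thus exterior multiplication by $[e]$ is a well-defined map $h\colon K_i\to K_{i+1}$, and $\partial h+h\partial=f_e\cdot\mathrm{id}$. If the constant $f_e$ is nonzero, all homology vanishes.
\end{proof}

\begin{lemma}[Pin or delete]\label{lem:pin}
Let $E$ be a system on $U$ of finite grade $j$, and let $x\in U$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is a vector $v\ne0$ with $\gr(E|_{x=v})\le j+d-1$.
\item[(b)] There are an integer $b\ge1$ and a set $D\subseteq U$ containing $x$ such that $|D|\le\lambda b$ and $\gr(E-D)\le j-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that (a) fails and derive (b). Order the list so that the forms whose scopes contain $x$ come last.

\medskip\noindent\emph{Step 1: a complex that allows $x$ to be reused.}
Let $P=\C[z_{x,1},\dots,z_{x,d}]$. Call a set $J$ of indices \emph{admissible} if the sets $s_e\setminus\{x\}$, $e\in J$, are pairwise disjoint. Let $a(J)$ be the number of $e\in J$ with $x\in s_e$. Formula~\eqref{eq:diff} defines a bounded complex $F$ of finitely generated free $P$-modules, with
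\[
F_i=\bigoplus_{\substack{J\text{ admissible}\\|J|=i}}P\otimes R_{U\setminus(s_J\cup\{x\})}\,[J].
\]
Define the \emph{$x$-degree} of $(p\otimes g)[J]$ to be $\deg p+a(J)$. The differential preserves $x$-degree. We need two observations.
\begin{itemize}
\item The part of $F$ of $x$-degree one is $K(E)$. Indeed, only sets with $a(J)\le1$ contribute to it, and these are exactly the matchings of $E$. The factor from $P$ is linear if $a(J)=0$ and constant if $a(J)=1$.
\item Let $\mathfrak m_v\subset P$ be the maximal ideal of a point $v\ne0$. Then $F\otimes_PP/\mathfrak m_v=K(E|_{x=v})$, because the admissible sets are exactly the matchings of $E|_{x=v}$.
\end{itemize}

\medskip\noindent\emph{Step 2: exactness away from the origin.}
Fix $v\ne0$ and localise $F$ at $\mathfrak m_v$. Whenever a differential has an invertible matrix entry, a change of bases splits off a summand consisting of two rank-one modules joined by an isomorphism. After removing all such summands, we are left with a complex whose differentials vanish modulo $\mathfrak m_v$. The rank of its $i$th module is therefore $\dim H_i(K(E|_{x=v}))$. Since (a) fails, this rank is zero for $i\le j+d-1$.

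For these $i$, the finitely generated module $H_i(F)$ thus vanishes after localisation at every $\mathfrak m_v$ with $v\ne0$. By the Nullstellensatz it is annihilated by a power of each variable. For $\emptyset\ne I\subseteq[d]$, let $P_I$ be obtained from $P$ by inverting the variables $z_{x,l}$ with $l\in I$. Localisation is exact, so
\begin{equation}\label{eq:vanish}
H_i(F\otimes_PP_I)=0\qquad(i\le j+d-1).
\end{equation}

\medskip\noindent\emph{Step 3: moving the homology class.}
Consider the \v Cech sequence of graded $P$-modules
\[
0\to P\to \check C^1\to\dots\to \check C^d\to Q\to0,
\qquad \check C^p=\bigoplus_{|I|=p}P_I .
\]
It is exact, and $Q$ has a basis consisting of the Laurent monomials in which all $d$ exponents are negative; see the proof of~\cite[Theorem~III.5.1]{Hartshorne}. In particular, the graded piece $Q_i$ is zero unless $i\le-d$.

Split this sequence into short exact sequences $0\to N^{p-1}\to\check C^p\to N^p\to0$, with $N^0=P$ and $N^d=Q$. They remain exact after tensoring with the free complex $F$. For $1\le p\le d$ we obtain exact sequences
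\[
H_{j+p}(F\otimes_P N^p)\to H_{j+p-1}(F\otimes_P N^{p-1})\to H_{j+p-1}(F\otimes_P\check C^p).
\]
The last term is zero by~\eqref{eq:vanish}. Composing the resulting surjections gives a surjection $H_{j+d}(F\otimes_PQ)\to H_j(F)$ that preserves $x$-degree. In $x$-degree one its target is $H_j(K(E))\ne0$. Hence the $x$-degree-one part $G$ of $F\otimes_PQ$ has $H_{j+d}(G)\ne0$. Explicitly,
\[
G_i=\bigoplus_{\substack{J\text{ admissible}\\|J|=i}}Q_{1-a(J)}\otimes R_{U\setminus(s_J\cup\{x\})}\,[J].
\]

\medskip\noindent\emph{Step 4: finding the set to delete.}
The summands with $a(J)\le a$ form a subcomplex $G^{\le a}$. This filtration is finite, so some quotient $G^{\le a}/G^{\le a-1}$ has nonzero homology in degree $j+d$. For this $a$ we have $Q_{1-a}\ne0$, and hence $a\ge d+1$.

In the quotient, the differential removes only indices whose scopes avoid $x$. The quotient is therefore a direct sum indexed by the admissible sets $J_0$ of $a$ indices whose scopes all contain $x$. The summand belonging to $J_0$ is $Q_{1-a}\otimes K(E-s_{J_0})$, with homological degrees raised by $a$. Our ordering of the list makes the signs agree. Thus for some $J_0$, with $D=s_{J_0}$,
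\[
H_{j+d-a}(K(E-D))\ne0 .
\]
Put $b=a-d\ge1$. Then $x\in D$ and $\gr(E-D)\le j-b$, and
\[
|D|\le1+(b+d)(k-1)\le b\bigl(1+(d+1)(k-1)\bigr)=\lambda b .\qedhere
\]
\end{proof}

We now state the consequence on which the rest of the paper depends. An \emph{assignment} $\phi$ on a set $T$ gives a nonzero vector in $\C^d$ to each site of $T$. It is \emph{consistent} if the corresponding product state satisfies every constraint $s\subseteq T$. A \emph{position} in $U$ is a triple $(T,\phi,D)$, where $T,D\subseteq U$ are disjoint and $\phi$ is an assignment on $T$.

\begin{proposition}[Pinning on demand]\label{prop:game}
Suppose that an instance is locally satisfiable at $U$. There is a family of positions in $U$, called \emph{good}, with the following properties.
\begin{enumerate}
\item[(i)] The position with $T=D=\emptyset$ is good.
\item[(ii)] In a good position, $\phi$ is consistent and $|D|\le\kappa|T|$.
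\item[(iii)] If $(T,\phi,D)$ is good and $x\in U\setminus(T\cup D)$, then there is a good position $(T\cup\{x\},\phi',D')$ in which $\phi'$ extends $\phi$ and $D'\supseteq D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a position, start from the system of the instance on $U$, pin the sites of $T$ according to $\phi$, and delete $D$. These operations commute. Write $E$ for the result. Call the position good if
\begin{equation}\label{eq:budget}
\lambda\gr(E)+|D|\le\kappa|T|
\end{equation}
and there is no nonempty $D_1\subseteq U\setminus(T\cup D)$ with
\begin{equation}\label{eq:improve}
\lambda\gr(E-D_1)+|D_1|\le\lambda\gr(E).
\end{equation}
Adding such a set $D_1$ to $D$ preserves~\eqref{eq:budget}. So any position satisfying~\eqref{eq:budget} can be made good by enlarging $D$ finitely many times.

The empty position has grade $0$ by Lemma~\ref{lem:grade}, which gives (i). In a good position the grade is finite. A violated constraint inside $T$ would leave a nonzero form with empty scope in $E$, contrary to Lemma~\ref{lem:grade}. Together with~\eqref{eq:budget}, this gives (ii).

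For (iii), apply Lemma~\ref{lem:pin} to $E$ and $x$. Alternative (b) would provide a set satisfying~\eqref{eq:improve}, so (a) holds. Pinning $x$ accordingly increases the left side of~\eqref{eq:budget} by at most $\lambda(d-1)=\kappa$, and the right side by exactly $\kappa$. Now enlarge $D$ until the position is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localsat}]
Draw the sites of $C$ one at a time without replacement, and apply Proposition~\ref{prop:game} with $U=[n]$ to each in turn. After $t$ successful steps, the next site lies in $D$ with conditional probability at most $\kappa t/(n-t)$. If this never happens, we end with a consistent assignment on $C$. Summing over $0\le t<c$ proves the first assertion.

For the second, take $k=c$ and let $\Pi_s$ project onto the kernel of the marginal of $\psi$ on $s$. The state $\psi$ satisfies this instance, and a product solution at $C$ is a product state in the support of the marginal on $C$. Apply the first assertion, noting that $\kappa\le cd^2$.
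\end{proof}

\section{Proofs of Theorems~\ref{thm:localunsat} and~\ref{thm:global}}

\subsection{Overview}

We show that a solution on a typical sample $U$ yields a product state on all $n$ sites with few violations. Following Alon and Shapira~\cite{AS}, and the adaptation of their method in~\cite{MSV}, we measure how much a site must add to the restrictions already imposed by an assignment. We call this its weight. Using Proposition~\ref{prop:game}, we repeatedly pin the heaviest available site of $U$. The weights of the pinned sites have a bounded sum.

After $t$ steps only $O(t)$ sites of $U$ are unavailable, so few sites of $[n]$ should be heavier than the one chosen next. Each site of $[n]$ then receives its final value from the step at which it was lightest. A similar tradeoff between the number of chosen variables and the number of excluded ones gives the nearly linear classical bounds~\cite{Sohler,BS}.

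Part~1 carries out this construction. Part~2 justifies the inference from $U$ to $[n]$, simultaneously for the continuum of possible assignments. In place of the backtracking that produces the tower in~\cite{MSV}, it uses a single count of zero patterns of polynomials.

\subsection{Definitions}

\begin{definition}
Let $\phi$ be an assignment on $T$, and let $A\subseteq[n]$ have at most $k$ elements. For each constraint $s$ with $A\subseteq s\subseteq A\cup T$ and each row $f$ of $\Pi_s$, substitute $z_x=\phi(x)$ in $f$ for all $x\in s\setminus A$. Let $I_\phi(A)\subseteq R_A$ be the span of the resulting forms.

For $|A|<k$, $y\notin A$ and $v\in\C^d$, let $I_\phi(A;y,v)\subseteq R_A$ be the image of $I_\phi(A\cup\{y\})$ under the substitution $z_y=v$.
\end{definition}

The set $A$ may meet $T$; its sites are left as variables regardless. The following facts are immediate.
\begin{enumerate}
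\item[(F1)] For a constraint $s$, the space $I_\phi(s)$ is spanned by the rows of $\Pi_s$.
\item[(F2)] If $\phi$ is consistent, then $I_\phi(\emptyset)=0$.
\item[(F3)] If $\phi'$ extends $\phi$, then $I_\phi(A)\subseteq I_{\phi'}(A)$.
\item[(F4)] If $y\notin T$ and $\phi'$ extends $\phi$ by $y\mapsto v$, then $I_\phi(A;y,v)\subseteq I_{\phi'}(A)$.
\end{enumerate}

\begin{definition}
For $y\in[n]$ and $S\in\binom{[n]}{k-1}$ with $y\notin S$, define the linear subspace
\[
L_\phi(y,S)=\{v\in\C^d:\ I_\phi(A;y,v)\subseteq I_\phi(A)\text{ for every }A\subseteq S\}.
\]
If $y\in S$, put $L_\phi(y,S)=\C^d$. The \emph{weight} of $y$ is
\[
h_\phi(y)=\min_{v\ne0}\ \Pr_S\,[\,v\notin L_\phi(y,S)\,],
\]
where $S$ is uniform in $\binom{[n]}{k-1}$.
\end{definition}

\begin{definition}
A \emph{chain} is a sequence $\phi_0,\dots,\phi_\ell$ of consistent assignments in which $\phi_0$ is empty and each $\phi_{t+1}$ extends $\phi_t$ to one new site $y_t$.
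\end{definition}

\subsection{Part 1: Rounding to a product state}

\begin{lemma}\label{lem:potential}
Every chain satisfies $\sum_{t<\ell}h_{\phi_t}(y_t)\le W$.
\end{lemma}

\begin{proof}
Put $\Psi(\phi)=\mathbb E_S\sum_{A\subseteq S}\dim I_\phi(A)$. Then $0\le\Psi\le W$, since $\sum_{A\subseteq S}d^{|A|}=W$. No summand decreases along the chain, by (F3). If $\phi_{t+1}(y_t)\notin L_{\phi_t}(y_t,S)$, then by (F4) some summand belonging to $S$ increases by at least one. Therefore $\Psi(\phi_{t+1})-\Psi(\phi_t)\ge h_{\phi_t}(y_t)$.
\end{proof}

\begin{lemma}\label{lem:round}
For every chain there is a product state that violates at most
\[
\binom n{k-1}\sum_{y\in[n]}\ \min_{0\le t\le\ell}h_{\phi_t}(y)
\]
constraints.
\end{lemma}

\begin{proof}
For each $y\in[n]$, including the sites pinned in the chain, choose a time $\tau(y)$ minimising $h_{\phi_t}(y)$ and a vector $v_y\ne0$ attaining $h_{\phi_{\tau(y)}}(y)$. Call a constraint $s$ \emph{bad} if $v_y\notin L_{\phi_{\tau(y)}}(y,s\setminus\{y\})$ for some $y\in s$. The number of bad constraints is at most the stated quantity. We show that $\bigotimes_yv_y$ satisfies all the others.

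Let $s$ not be bad. List its sites as $u_1,\dots,u_k$ in nondecreasing order of $\tau$, and put $A_i=\{u_{i+1},\dots,u_k\}$. Write $I_i$ for $I_{\phi_{\tau(u_i)}}$. Given a row $f_0$ of $\Pi_s$, let $f_i\in R_{A_i}$ be the result of substituting $v_{u_1},\dots,v_{u_i}$ in it.

We claim that $f_i\in I_i(A_i)$ for $1\le i\le k$. First, $f_{i-1}\in I_i(A_{i-1})$. This holds by (F1) when $i=1$, and by induction and (F3) when $i>1$. Hence $f_i\in I_i(A_i;u_i,v_{u_i})$. This space is contained in $I_i(A_i)$, because $s$ is not bad and $A_i\subseteq s\setminus\{u_i\}$. The claim follows. Taking $i=k$ and using (F2) gives $f_k=0$.
\end{proof}

The next lemma allows approximate weights, which we will need in Part~2.

\begin{lemma}\label{lem:greedy}
Suppose that an instance is locally satisfiable at $U$, and let $\alpha,\eta\ge0$. Suppose that for every $T\subseteq U$ and every assignment $\phi$ on $T$ we have a function $w_\phi\colon[n]\to[0,1]$ with $|w_\phi-h_\phi|\le\eta$. Assume that each set of the form $B=\{y:w_\phi(y)>\theta\}$ obeys
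\begin{equation}\label{eq:transfer}
|B\cap U|\le(\kappa+1)|T|\quad\Longrightarrow\quad|B|\le\alpha(|T|+1).
\end{equation}
Then some product state violates at most $\bigl(\alpha(1+W+\eta|U|)+\eta n\bigr)\binom n{k-1}$ constraints.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:game} to build good positions $(T_t,\phi_t,D_t)$, starting from the empty one. While $U\setminus(T_t\cup D_t)$ is nonempty, pin a site $y_t$ of this set that maximises $w_{\phi_t}$, and put $\theta_t=w_{\phi_t}(y_t)$. At the final step $\ell$, put $\theta_\ell=0$. The assignments form a chain, so Lemma~\ref{lem:potential} gives
\[
\sum_{t\le\ell}\theta_t\le W+\eta|U| .
\]
The set $B_t=\{y:w_{\phi_t}(y)>\theta_t\}$ meets $U$ only in $T_t\cup D_t$, which has at most $(\kappa+1)t$ elements. By~\eqref{eq:transfer}, $|B_t|\le\alpha(t+1)$.

For $\theta\in[0,1]$, let $t(\theta)$ be the first time at which $\theta_t\le\theta$. Every $y$ with $\min_tw_{\phi_t}(y)>\theta$ belongs to $B_{t(\theta)}$. Also $t(\theta)\le|\{t:\theta_t>\theta\}|$. Consequently
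\begin{align*}
\sum_{y}\min_tw_{\phi_t}(y)
&=\int_0^1\bigl|\{y:\min_tw_{\phi_t}(y)>\theta\}\bigr|\,d\theta\\
&\le\alpha\int_0^1\bigl(1+|\{t:\theta_t>\theta\}|\bigr)\,d\theta
=\alpha\Bigl(1+\sum_{t\le\ell}\theta_t\Bigr).
\end{align*}
Replacing $w$ by $h$ increases the left side by at most $\eta n$. Lemma~\ref{lem:round} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Apply Lemma~\ref{lem:greedy} with $U=[n]$, $w_\phi=h_\phi$, $\eta=0$ and $\alpha=\kappa+1$.
\end{proof}

\subsection{Part 2: Sampling}

It remains to establish~\eqref{eq:transfer} for a random $U$. We use the relative deviation inequality of Vapnik and Chervonenkis in the following form; see~\cite{AST} or~\cite[Theorem~5.1]{BBL}. The \emph{traces} of a family of sets on a set $X$ are the intersections of its members with $X$.

\begin{lemma}\label{lem:vc}
Let $\mathcal B$ be a family of subsets of a finite probability space with measure $\mu$. Suppose that $\mathcal B$ has at most $N$ traces on any set of at most $2m$ points. Let $\hat\mu$ be the empirical measure of $m$ independent samples, let $0<\delta<1$, and put $\rho=(4/m)\ln(4N/\delta)$. With probability at least $1-\delta$, every $B\in\mathcal B$ satisfies $\mu(B)-\hat\mu(B)\le\sqrt{\rho\,\mu(B)}$. In particular,
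\[
\mu(B)\le\hat\mu(B)+\sqrt\rho\qquad\text{and}\qquad\mu(B)\le2\hat\mu(B)+\rho .
\]
\end{lemma}

We also need a counting lemma, whose proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:count}
Fix a set $T$ of $t$ sites and $M\ge1$ pairs $(y_i,S_i)\in[n]\times\binom{[n]}{k-1}$. For an assignment $\phi$ on $T$ and a vector $v\in\C^d$, record
\begin{enumerate}
\item[(i)] the indices $i$ for which $v\in L_\phi(y_i,S_i)$, and
\item[(ii)] the sets $Y\subseteq[M]$ for which $\bigcap_{i\in Y}L_\phi(y_i,S_i)\ne0$.
\end{enumerate}
As $\phi$ and $v$ vary, there are at most $(4kd^kWM)^{d^2(t+1)}$ different records.
\end{lemma}

From now on let $c$ be as in Theorem~\ref{thm:localunsat}. Since $\epsilon\le1/k!$, we have $c\ge\Lambda\ge54k^2d^2W$. In particular,
\begin{equation}\label{eq:clarge}
c\ge72d^2,\qquad 4kd^kW\le c^2,\qquad c/\ln c>\Lambda .
\end{equation}
The last inequality holds at $c=2\Lambda\ln\Lambda$ because $2\ln\Lambda<\Lambda$, and it then holds for larger $c$ by monotonicity.

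The exact weights depend on all $\binom n{k-1}$ sets $S$, so counting their patterns directly would introduce a factor $\log n$. We avoid this by approximating them.

\begin{lemma}\label{lem:approx}
Let $T$ be a set of $t\le c$ sites. There are functions $w_\phi\colon[n]\to[0,1]$, one for each assignment $\phi$ on $T$, such that $|w_\phi-h_\phi|\le1/c$ and the family
\[
\mathcal B_T=\bigl\{\{y:w_\phi(y)>\theta\}:\ \phi\text{ an assignment on }T,\ \theta\in\mathbb R\bigr\}
\]
has at most $c^{10d^2(t+1)}$ traces on any set of at most $2c$ sites.
\end{lemma}

\begin{proof}
Put $q=d^2(t+1)$ and $m=c^5$. Fix $y$. Consider the subsets $\{S:v\in L_\phi(y,S)\}$ of $\binom{[n]}{k-1}$, for all $\phi$ and $v$, together with their complements. By Lemma~\ref{lem:count}(i) and~\eqref{eq:clarge}, they have at most $2(2c^7)^q\le c^{8q}$ traces on $2m$ points. Apply Lemma~\ref{lem:vc} with $\delta=1/2$. Since $q\le2d^2c$,
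\[
\rho=\frac4{c^5}\ln(8c^{8q})\le\frac{36q\ln c}{c^5}\le\frac1{c^2}.
\]
The family is closed under complements, so the additive bound is two-sided. Hence there is a list $S_{y,1},\dots,S_{y,m}$, depending only on $T$ and $y$, such that for all $\phi$ and $v$ the fraction of $i$ with $v\notin L_\phi(y,S_{y,i})$ is within $1/c$ of $\Pr_S[v\notin L_\phi(y,S)]$. Let $w_\phi(y)$ be the minimum of this fraction over $v\ne0$. Then $|w_\phi-h_\phi|\le1/c$, and
\[
w_\phi(y)=1-\frac1m\max\Bigl\{|Y|:\ Y\subseteq[m],\ \bigcap_{i\in Y}L_\phi(y,S_{y,i})\ne0\Bigr\}.
\]
The values of $w_\phi$ on $2c$ given sites are thus determined by part (ii) of the record for $2c^6$ fixed pairs. By Lemma~\ref{lem:count} there are at most $(2c^8)^q$ possibilities for these values. Each gives at most $2c+1$ traces as $\theta$ varies, and $(2c+1)(2c^8)^q\le c^{10q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localunsat}]
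Fix the functions of Lemma~\ref{lem:approx} for every $T$ with $|T|\le c$. Draw $x_1,\dots,x_c$ independently and uniformly from $[n]$, and let $U$ be the set of sites drawn. Adding uniformly random new sites to $U$ until it has $c$ elements produces a uniform $C\in\binom{[n]}c$. It therefore suffices to show that, with probability at least $1-4/c$, the instance is not locally satisfiable at $U$. We do this by means of two events.

\medskip\noindent\emph{First event: no site is drawn more than $2\ln c$ times.}
Let $r=\lceil2\ln c\rceil$. Since $r\ge e^2$, we have $r!\ge(r/e)^r\ge e^r\ge c^2$. Since $c\le n$, the probability that some site is drawn at least $r$ times is at most
\[
n\binom crn^{-r}\le\frac c{r!}\le\frac1c .
\]

\medskip\noindent\emph{Second event: the sample represents all the families $\mathcal B_T$.}
For $Y\subseteq[c]$ put $T(Y)=\{x_i:i\in Y\}$. The event is that, for every $Y$ and every $B\in\mathcal B_{T(Y)}$, with $t=|Y|$,
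\begin{equation}\label{eq:uniform}
\frac{c|B|}n\le t+2|\{i:x_i\in B\}|+44d^2(t+1)\ln c .
\end{equation}
This is trivial when $t=c$. For $t<c$, condition on $(x_i)_{i\in Y}$ and apply Lemma~\ref{lem:vc} to the other $c-t$ draws, with $N=c^{10d^2(t+1)}$ and $\delta=c^{-t-1}$. Here $\ln(4N/\delta)\le11d^2(t+1)\ln c$. Outside an event of probability $\delta$, every $B\in\mathcal B_{T(Y)}$ then satisfies
\[
\frac{(c-t)|B|}n\le2|\{i\notin Y:x_i\in B\}|+44d^2(t+1)\ln c .
\]
Adding $t|B|/n\le t$ gives~\eqref{eq:uniform}. The total failure probability over all $Y$ is at most $\sum_t\binom ctc^{-t-1}\le e/c$.

\medskip\noindent\emph{Conclusion.}
Both events hold with probability at least $1-4/c$. Assume that they do. Let $T\subseteq U$ have $t$ elements, and write $T=T(Y)$ with $|Y|=t$. Suppose that $B\in\mathcal B_T$ has $|B\cap U|\le(\kappa+1)t\le kd^2t$. By the first event, at most $2kd^2t\ln c$ draws lie in $B$. So~\eqref{eq:uniform} gives
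\[
\frac{c|B|}n\le(45+4k)\,d^2(t+1)\ln c\le27kd^2(t+1)\ln c .
\]
This is~\eqref{eq:transfer} with $\alpha=27kd^2n(\ln c)/c$.

Suppose that the instance were locally satisfiable at $U$. Apply Lemma~\ref{lem:greedy} with $\eta=1/c$, noting that $\eta|U|\le1$, $\eta n\le\alpha$ and $W\ge3$. It gives a product state whose number of violated constraints is at most
\[
\alpha(W+3)\binom n{k-1}\le\frac{2\alpha Wn^{k-1}}{(k-1)!}=\frac{\Lambda\ln c}{c}\,\epsilon n^k<\epsilon n^k ,
\]
where the last step uses~\eqref{eq:clarge}. This contradicts the hypothesis that the instance is $\epsilon$-far from satisfiable by a product state.
\end{proof}

\appendix
\section{Proof of the counting lemma}\label{app}

The following bound and its proof are those of R\'onyai, Babai and Ganapathy~\cite{RBG}, with sets of polynomials in place of single polynomials. We say that a set of polynomials \emph{vanishes} at a point if all its members do.

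\begin{lemma}\label{lem:rbg}
Let $\mathcal P_1,\dots,\mathcal P_u$ be sets of complex polynomials of degree at most $\Delta$ in $N$ variables. As $z$ ranges over $\C^N$, the set $X(z)=\{i:\mathcal P_i\text{ does not vanish at }z\}$ takes at most $(u\Delta+1)^N$ values.
\end{lemma}

\begin{proof}
Choose one point $z_a$ for each value, and order the points so that $|X(z_a)|$ is nondecreasing. For each $i\in X(z_a)$ choose a member of $\mathcal P_i$ that is nonzero at $z_a$, and let $g_a$ be the product of these polynomials. Then $g_a(z_a)\ne0$. If $b<a$, then $X(z_a)\not\subseteq X(z_b)$, so $g_a(z_b)=0$. The polynomials $g_a$ are therefore linearly independent. They have degree at most $u\Delta$, so they lie in a space of dimension at most $(u\Delta+1)^N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Regard the coordinates of $\phi$ and $v$ as $d(t+1)$ variables. Pairs with $y_i\in S_i$ have $L_\phi(y_i,S_i)=\C^d$ and can be ignored.

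For $A\subseteq S_i$, let $G_A$ be the matrix with $d^{|A|}$ rows whose columns are the coefficient vectors of the forms used to define $I_\phi(A)$. Let $G'_{i,A}$ be the corresponding matrix for $I_\phi(A;y_i,v)$. The entries of both matrices are polynomials of degree at most $k$. Those of $G_A$ do not involve $v$, and those of $G'_{i,A}$ are linear in $v$.

There are at most $MW$ triples $(i,A,r)$ with $A\subseteq S_i$ and $0\le r<d^{|A|}$. To each we attach two sets of polynomials:
\begin{itemize}
\item the set $\mathcal P(i,A,r)$ of all minors of $G_A$ of order $r+1$;
\item the set $\mathcal Q(i,A,r)$ of all minors of order $r+1$ formed from $r$ columns of $G_A$ and one column of $G'_{i,A}$.
\end{itemize}
These polynomials have degree at most $kd^{k-1}$. The vanishing pattern of the sets $\mathcal P$ determines the rank of every $G_A$. If this rank is $d^{|A|}$, the inclusion $I_\phi(A;y_i,v)\subseteq I_\phi(A)$ is automatic. If it is $r<d^{|A|}$, the inclusion holds exactly when $\mathcal Q(i,A,r)$ vanishes. So the vanishing patterns of the sets $\mathcal P$ and $\mathcal Q$ determine part (i) of the record.

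For fixed $\phi$, each member of a set $\mathcal Q$ is a linear form in $v$. An intersection of subspaces $L_\phi(y_i,S_i)$ is the common kernel of the members of the corresponding sets $\mathcal Q(i,A,\operatorname{rank}G_A)$, omitting those $A$ for which $G_A$ has rank $d^{|A|}$. It is zero exactly when some $d$ of these linear forms are independent.

Accordingly, for each $d$-tuple of triples, with repetitions allowed, introduce one further set of polynomials. Its members are obtained by choosing one linear form from each of the $d$ sets $\mathcal Q$ and taking the determinant of their coefficient matrix. These are polynomials in $\phi$ of degree at most $kd^k$. Their vanishing pattern, together with the ranks, determines part (ii) of the record.

We have used at most $2MW+(MW)^d\le3(MW)^d$ sets of polynomials. By Lemma~\ref{lem:rbg}, the number of records is at most
\[
\bigl(3kd^k(MW)^d+1\bigr)^{d(t+1)}\le(4kd^kWM)^{d^2(t+1)} .\qedhere
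\]
\end{proof}

\end{document}
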